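\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}

\title{Probabilistic trees grown from a single subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi and Morales studied three ways of building a digraph from a random tuple of subsets, and found in each case a simple formula for the probability of getting a tree. We give one short proof of the three formulas. It shows that the probability does not depend on which subset is assigned to which vertex, so that all the vertices may be given the same subset. The argument also settles the two conjectures of Bernardi and Morales about a fourth model.
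\end{abstract}

\maketitle

\section{Introduction: an example}\label{sec:intro}

This note is about a theorem of Bernardi and Morales \cite{BM16}, which gives the probability that certain random digraphs are trees. One case of that theorem is the last step in their combinatorial proof \cite{BM13} of Jackson's formula \cite{Jackson} for the factorizations of a long cycle. The only earlier proof of the full theorem that we know is the original one. It applies a matrix-tree theorem to matrices of dependent events, and evaluates the resulting determinants by a series of sign reversing involutions. Its authors asked for a more direct argument, and our purpose is to give one.

The idea can be seen on three vertices. Let $S_1,S_2$ be subsets of $\{1,2,3\}$. For $i=1,2$, draw an arc from $i$ to the first of the integers $i+1,i+2,i+3$ (modulo $3$) which is missing from $S_i$. Call the pair $(S_1,S_2)$ \emph{good} if both subsets are proper and the two arcs form a tree. Suppose that each integer $j$ is put in each subset with probability $\theta_j$, all six choices being independent. The possible trees are $\{1\to2,\,2\to3\}$, $\{1\to3,\,2\to3\}$ and $\{1\to3,\,2\to1\}$, so the pair is good with probability
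$$(1-\theta_2)(1-\theta_3)+\theta_2(1-\theta_3)^2+\theta_2(1-\theta_3)\theta_3(1-\theta_1)=(1-\theta_3)(1-\theta_1\theta_2\theta_3).$$
Now change the construction, and let \emph{both} vertices use $S_1$. The pair is then good exactly when $3\notin S_1$ and $S_2$ is proper. We get the same probability, this time with no computation.

We show that this always happens. The main step is to replace each arc by a path which reads a subset one integer at a time. This makes the digraph larger, but its tree indicator is a determinant whose rows are \emph{independent}. One may then take expectations entry by entry, after which the subsets are interchangeable.

The tools are standard. Lemma~\ref{lem:functional} is the easiest case of Tutte's matrix-tree theorem \cite{Tutte}, and combining it with multilinearity is a known way to prove that theorem (see \cite[Section~5.14]{Grinberg}). The row operations of Lemma~\ref{lem:rows} are of the kind used to factor Laplacians of covering graphs (see \cite{CDHMZZ}). The idea of treating the present problem by a determinant comes from \cite{BM13,BM16}. No result of these works is used in our proofs.

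Section~\ref{sec:results} contains the statements. The determinant is introduced in Section~\ref{sec:det}, and the proof is finished in Section~\ref{sec:rows}. Section~\ref{sec:conj}, which the proof does not need, returns to the conjectures and questions in Section~6 of the arXiv version of \cite{BM16}.

\section{Main results}\label{sec:results}

Throughout, $k\geq2$ and $r\geq 1$ are integers, and the elements of $[k]=\{1,\ldots,k\}$ are added modulo $k$. For a tuple of integers $\pp=(p_1,\ldots,p_k)$, let $\mR_{\pp,r}$ be the set of tuples $\bS=(S_1,\ldots,S_r)$ of proper subsets of $[k]$ in which each $j\in[k]$ occurs exactly $p_j$ times. (We also use this notation for $r=0$.) Let $\qq^{(j)}$ be obtained from $\pp$ by subtracting $1$ from every entry except the $j$th.

For $i\in[k]$ and $S\subsetneq[k]$, let $\al(i,S)$ be the first term of the sequence $i+1,i+2,\ldots,i+k$ which is not in $S$. The other rules of \cite{BM16} are $\be(i,S)=\al(i,S)-1$,
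$$\ga(i,S)=\begin{cases} i-1&\text{if } i\in S,\\ \al(i,S)-1&\text{if } i\notin S,\end{cases}
\qquad\text{and}\qquad
\de(i,S)=\begin{cases} i&\text{if } i\in S,\\ \al(i,S)&\text{if } i\notin S.\end{cases}$$
Given a rule $\ze$, a tuple $\bS$ of $r$ proper subsets and a function $f:[k-1]\to[r]$, the digraph $G_\ze(\bS,f)$ has vertex set $[k]$ and one arc $i\to\ze(i,S_{f(i)})$ for each $i\in[k-1]$. It is a tree (necessarily oriented toward $k$) if and only if it has no cycle. Here and below cycles are directed, and loops count as cycles.

\begin{thm}[Bernardi and Morales \cite{BM16}]\label{thm:BM}
Suppose that $r<k$ and $\mR_{\pp,r}\neq\emptyset$. Choose a tuple $\bS\in\mR_{\pp,r}$ and a surjection $f:[k-1]\to[r]$ uniformly and independently, and let $P_\ze$ be the probability that $G_\ze(\bS,f)$ is a tree. Then
\begin{itemize}
\item[(a)] $P_\al=\Pr(k\notin S_1)=1-p_k/r$,
\item[(b)] $P_\be=\Pr(S_1=\{2,\ldots,k\})=|\mR_{\qq^{(1)},r-1}|/|\mR_{\pp,r}|$,
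\item[(c)] $P_\ga=\Pr(|S_1|=k-1)=\sum_{j=1}^k|\mR_{\qq^{(j)},r-1}|/|\mR_{\pp,r}|$.
\end{itemize}
\end{thm}

We treat all the rules together. For a map $e:[k]\to[k]$ and a set $D\subseteq[k-1]$, the \emph{$(e,D)$-rule} is
$$\ze(i,S)=\begin{cases} e(i)&\text{if } i\in D\cap S,\\ e(\al(i,S))&\text{otherwise.}\end{cases}$$
The four rules above are the following special cases:
$$\begin{array}{l|cc}
 & D=\emptyset & D=[k-1]\\ \hline
e(j)=j & \al & \de\\
e(j)=j-1 & \be & \ga
\end{array}$$

\begin{thm}\label{thm:invariance}
Let $\ze$ be an $(e,D)$-rule. For every $\pp$, the number $N_f(\pp)$ of tuples $\bS\in\mR_{\pp,r}$ such that $G_\ze(\bS,f)$ is a tree is the same for all functions $f:[k-1]\to[r]$.
\end{thm}

Taking $f$ constant will give Theorem~\ref{thm:BM}, together with the next statement, which is the first conjecture of \cite{BM16}.

\begin{cor}\label{cor:delta}
In the setting of Theorem~\ref{thm:BM}, $P_\de=\Pr(S_1=\emptyset)=|\mR_{\pp,r-1}|/|\mR_{\pp,r}|$.
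\end{cor}

\noindent\textbf{Remark.} It follows that $f$ need be neither random nor surjective. The four formulas hold for each fixed function $f:[k-1]\to[r]$, and for all $r\geq1$.

\section{A determinant with independent rows}\label{sec:det}

We write a row of a matrix as a linear form, with one variable for each column.

\begin{lemma}\label{lem:functional}
Let $H$ be a finite digraph in which one vertex $\rho$ has no outgoing arc, and every other vertex $v$ has a single outgoing arc $v\to v^+$. Take a variable $x_v$ for each $v\neq\rho$, and set $x_\rho=0$. The square matrix whose row $v\neq \rho$ is $x_v-x_{v^+}$ has determinant $0$ if $H$ has a cycle, and $1$ otherwise.
\end{lemma}

\begin{proof}
The rows indexed by the vertices of a cycle sum to zero. If there is no cycle, every vertex has a path to $\rho$, and ordering the vertices by their distance to $\rho$ makes the matrix triangular with diagonal entries $1$.
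\end{proof}

Fix an $(e,D)$-rule $\ze$. For a function $f:[k-1]\to[r]$ and a real $r\times k$ array $s=(s_{t,j})$, we define a square matrix $L_f(s)$. Its rows and columns are indexed by the \emph{cells} $(t,j)\in[r]\times[k]$ and the integers $i\in[k-1]$. The corresponding variables are $y_{t,j}$ and $x_i$, we set $x_k=0$, and the corresponding rows are
\begin{align*}
A_{t,j}&=y_{t,j}-s_{t,j}\,y_{t,j+1}-(1-s_{t,j})\,x_{e(j)},\\[.3em]
B_i&=\begin{cases} x_i-y_{f(i),i+1}&\text{if } i\notin D,\\
x_i-y_{f(i),i+1}+y_{f(i),i}-x_{e(i)}&\text{if } i\in D.\end{cases}
\end{align*}
Note that $s_{t,j}$ appears only in the row $A_{t,j}$, and that $f$ appears only in the rows $B_i$.

Call a tuple $\bS=(S_1,\ldots,S_r)$ of arbitrary subsets of $[k]$ \emph{$f$-good} if all the $S_t$ are proper and $G_\ze(\bS,f)$ is a tree. Its \emph{incidence array} is given by $s_{t,j}=\one_{j\in S_t}$.

\begin{prop}\label{prop:det}
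If $s$ is the incidence array of $\bS$, then $\det L_f(s)$ equals $1$ if $\bS$ is $f$-good, and $0$ otherwise.
\end{prop}

\begin{proof}
Let $H$ be the digraph whose vertices are the cells and the elements of $[k]$, with the following arcs:
\begin{itemize}
\item the cell $(t,j)$ points to $(t,j+1)$ if $j\in S_t$, and to $e(j)$ otherwise;
\item the integer $i\in[k-1]$ points to $e(i)$ if $i\in D\cap S_{f(i)}$, and to $(f(i),i+1)$ otherwise.
\end{itemize}
For each $i\in D$, replace the row $B_i$ of $L_f(s)$ by
$$B_i-A_{f(i),i}=x_i-s_{f(i),i}\,x_{e(i)}-(1-s_{f(i),i})\,y_{f(i),i+1}.$$
This preserves the determinant, and produces the matrix of Lemma~\ref{lem:functional} for $H$, with $\rho=k$. So we must check that $H$ has no cycle exactly when $\bS$ is $f$-good.

If $S_t=[k]$ for some $t$, the cells $(t,1),\ldots,(t,k)$ form a cycle. Suppose that all the $S_t$ are proper. The path starting at a cell $(t,i+1)$ runs through cells until $(t,\al(i,S_t))$, and then steps to $e(\al(i,S_t))$. Hence every cycle of $H$ meets $[k]$, and the path leaving $i\in[k-1]$ first returns to $[k]$ at $\ze(i,S_{f(i)})$. Therefore $H$ has a cycle if and only if $G_\ze(\bS,f)$ has one.
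\end{proof}

Now let $\theta_1,\ldots,\theta_k\in(0,1)$, and let $\bS$ be the random tuple whose incidence array $s$ has independent entries, with $\Pr(s_{t,j}=1)=\theta_j$. By Proposition~\ref{prop:det}, the probability that $\bS$ is $f$-good is the expectation of $\det L_f(s)$. The rows of $L_f(s)$ are independent, and each term of a determinant takes one entry from each row, so the expectation can be taken entry by entry. Writing $\bar s_{t,j}=\theta_j$, we obtain
\begin{equation}\label{eq:mean}
\sum_{\pp}N_f(\pp)\prod_{j=1}^k\theta_j^{p_j}(1-\theta_j)^{r-p_j}=\Pr(\bS\text{ is $f$-good})=\det L_f(\bar s).
\end{equation}

\section{Reduction to a single subset using row operations}\label{sec:rows}

\subsection{Changing the function $f$.}

\begin{lemma}\label{lem:rows}
The determinant of $L_f(\bar s)$ does not depend on $f$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo the linear span of the rows $A_{t,j}$ of $L_f(\bar s)$. Fix $t,u\in[r]$, and set $w_j=y_{t,j}-y_{u,j}$. Since $A_{t,j}-A_{u,j}=w_j-\theta_jw_{j+1}$, we have
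$$w_j\equiv\theta_j\,w_{j+1}\equiv\theta_j\theta_{j+1}\,w_{j+2}\equiv\cdots\equiv\theta_1\cdots\theta_k\,w_j.$$
As $\theta_1\cdots\theta_k\neq1$, this gives $y_{t,j}\equiv y_{u,j}$ for all $j$. Thus a change of $f$ only adds to each row $B_i$ a linear combination of the rows $A_{t,j}$, which are themselves unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
In \eqref{eq:mean}, set $\theta_j=z_j/(1+z_j)$ and multiply by $\prod_j(1+z_j)^r$. By Lemma~\ref{lem:rows}, the values of the polynomial $\sum_\pp N_f(\pp)z_1^{p_1}\cdots z_k^{p_k}$ at positive $z_1,\ldots,z_k$ do not depend on $f$. Hence neither do its coefficients.
\end{proof}

\subsection{The case of a constant function.}

\begin{lemma}\label{lem:constant}
Let $S\subsetneq[k]$, and let $G_\ze$ be the digraph on $[k]$ with arcs $i\to\ze(i,S)$ for $i\in[k-1]$. Then $G_\al$, $G_\be$, $G_\ga$, $G_\de$ are trees if and only if, respectively,
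$$k\notin S,\qquad S=\{2,\ldots,k\},\qquad |S|=k-1,\qquad S=\emptyset.$$
\end{lemma}

\begin{proof}
\emph{Rule $\al$.} If $k\in S$, the vertex $k$ is isolated. If $k\notin S$, every arc $i\to j$ has $i<j\leq k$, so there is no cycle.

\emph{Rule $\be$.} If $i+1\notin S$ for some $i\in[k-1]$, there is a loop at $i$. Otherwise $S=\{2,\ldots,k\}$, and every arc ends at $k$.

\emph{Rule $\ga$.} If $|S|=k-1$, then $\ga(i,S)=i-1$ for all $i$, and $G_\ga$ is a path. Otherwise, let $a<b$ be the two smallest elements of $[k]\setminus S$. Then $a\to b-1\to b-2\to\cdots\to a$ is a cycle (a loop if $b=a+1$).

\emph{Rule $\de$.} If $S$ contains some $i\in[k-1]$, there is a loop at $i$. If $S=\{k\}$, the vertex $k$ is isolated. If $S=\emptyset$, then $G_\de$ is the path $1\to2\to\cdots\to k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM} and Corollary~\ref{cor:delta}]
Condition on $f$. By Theorem~\ref{thm:invariance}, the probability of getting a tree is the same as for the constant function $1$. Lemma~\ref{lem:constant}, with $S=S_1$, then gives the first equality in each of the four formulas.

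For the second equalities, $\Pr(k\in S_1)=p_k/r$ because the $r$ subsets have the same distribution and exactly $p_k$ of them contain $k$. Moreover, deleting $S_1$ maps the tuples with $S_1=[k]\setminus\{j\}$ bijectively onto $\mR_{\qq^{(j)},r-1}$, and those with $S_1=\emptyset$ bijectively onto $\mR_{\pp,r-1}$.
\end{proof}

\section{A second conjecture, and open questions}\label{sec:conj}

Bernardi and Morales also conjectured a refinement of Corollary~\ref{cor:delta}, which we restate with indicators in place of events. Define $\mS_{\pp,r}$ like $\mR_{\pp,r}$, but allowing the subset $[k]$. Let $]i,j]=\{i+1,\ldots,j\}$ be the cyclic interval, with $]i,i]=\emptyset$. Given $\bS\in\mS_{\pp,r}$, a surjection $f:[k-1]\to[r]$ and $D\subseteq[k-1]$, let $M^D(\bS,f)$ be the following $k\times k$ matrix. Its last row consists of ones. For $i<k$, its entry $(i,j)$ is the indicator of $]i,j]\subseteq S_{f(i)}$ if $i\notin D$, and of $\{i\}\,\cup\,]i,j]\subseteq S_{f(i)}$ if $i\in D$. The second conjecture of \cite{BM16} is the identity below, divided by $|\mS_{\pp,r}|$ and averaged over $f$.

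\begin{prop}\label{prop:second}
For every surjection $f:[k-1]\to[r]$ and every $D\subseteq[k-1]$,
$$\sum_{\bS\in\mS_{\pp,r}}\det M^D(\bS,f)=\big|\{\bS\in\mR_{\pp,r}:\ k\notin S_1,\ D\subseteq S_1\}\big|.$$
\end{prop}

\begin{proof}
Let $s$ be the incidence array of $\bS$. Taking a factor out of each row $i\in D$ gives $\det M^D=\det M^\emptyset\cdot\prod_{i\in D}s_{f(i),i}$. In $M^\emptyset$, subtract column $j-1$ from column $j$, for $j=k-1,\ldots,1$ in this order (column $0$ being column $k$). The last row becomes $(0,\ldots,0,1)$. For $i,j<k$, the entry $(i,j)$ becomes $\one_{i=j}-\one_{\al(i,S_{f(i)})=j}$, where we put $\al(i,[k])=i$. Since $f$ is surjective, a subset equal to $[k]$ creates a loop. By Lemma~\ref{lem:functional}, $\det M^\emptyset$ is therefore the indicator of the set $\mT$ of tuples $\bS\in\mR_{\pp,r}$ such that $G_\al(\bS,f)$ is a tree.

For $C\subseteq D$, the $(\Id,C)$-rule gives a tree exactly when $\bS\in\mT$ and $i\notin S_{f(i)}$ for all $i\in C$. Theorem~\ref{thm:invariance} for this rule, together with Lemma~\ref{lem:constant}, yields
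$$\sum_{\bS\in\mT}\ \prod_{i\in C}(1-s_{f(i),i})=\sum_{\bS\in\mR_{\pp,r},\ k\notin S_1}\ \prod_{i\in C}(1-s_{1,i}).$$
Multiply by $(-1)^{|C|}$ and sum over $C\subseteq D$. The two products become $\prod_{i\in D}s_{f(i),i}$ and $\prod_{i\in D}s_{1,i}$, which gives the claim.
\end{proof}

Our proof needs no involution, but it still goes through a determinant and is not bijective. Theorem~\ref{thm:invariance} suggests where to look for a bijection.

\begin{Question}
Let $f$ and $g$ differ at a single point. Is there a simple bijection between the $f$-good and the $g$-good tuples of $\mR_{\pp,r}$?
\end{Question}

Finally, we have not addressed the question in \cite{BM16} about the probability that all the cycles of $G_\ze(\bS,f)$ are loops.

\end{document}
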